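# Product formulae and canonical correlations on convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gasper's product formula solves Lancaster's problem for Beta marginals in a known range of parameters. We determine, in every dimension, all probability measures on convex bodies, and all real bases of orthogonal polynomials, that admit a local positive product formula. The measures are products of blocks, each built from a random correlation matrix of order at most three and independent Beta variables. The exact parameter range is found for every block. One consequence is a necessary and sufficient form of Gasper's theorem for Dirichlet measures, with no assumption on the basis. Another is a product formula on the $3\times3$ correlation matrices.

## 1. Introduction

Let $\pi$ be a probability measure whose support $K\subset\mathbb R^d$ is compact and convex, with non-empty interior. Let $\{P_n\}$ be real, pairwise orthogonal polynomials such that those of degree at most $m$ span all polynomials of degree at most $m$. A sequence $\{\rho_n\}$ is a sequence of *canonical correlations* if some pair $(X,Y)$ with marginals $\pi$ satisfies
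$$\mathbb E[P_n(Y)\mid X]=\rho_nP_n(X)\qquad\text{for all }n.$$
Lancaster's problem [14] asks for all such sequences.

Suppose that $P_n(e)=1$ for all $n$ at some point $e\in K$. We call $(K,\pi,\{P_n\},e)$ a *system*, and we study two properties.

**(P1)** For all $x,y\in K$ there is a probability measure $m_{x,y}$ on $K$ with
$$P_n(x)P_n(y)=\int P_n\,dm_{x,y}\qquad\text{for all }n.$$

**(P2)** For every $y\in K$, $\int|z-y|^4\,m_{x,y}(dz)=o(|x-e|)$ as $x\to e$.

Property (P1) is the hypergroup property of [2]. Conditional expectation preserves non-negative polynomials, and evaluating it at $e$ shows that canonical correlations always have the form
$$\rho_n=\int P_n\,d\nu\tag{1.1}$$
for a unique probability measure $\nu$ on $K$. Property (P1) says exactly that every $\nu$ occurs, so it solves Lancaster's problem. Property (P2) is a locality condition. It holds if the support of $m_{x,y}$ shrinks to $y$ as $x\to e$, and hence in every hypergroup.

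For $d=1$ the picture is complete. Gasper [10] proved that the $\mathrm{Beta}(a,\beta)$ law, with $e=0$, satisfies (P1) if and only if $a\ge\beta$ and either $\beta\ge\frac12$ or $a+\beta\ge2$. Connett and Schwartz [5] showed that the Jacobi polynomials are the only orthogonal polynomials that are the characters of a hypergroup on an interval.

In several variables the literature consists mainly of examples. Connett and Schwartz [6] began the study of the bivariate case. Koornwinder and Schwartz [13] gave sufficient conditions for one basis on the simplex and for one on the parabolic biangle. Bakry and Zribi [4] treated the deltoid. Griffiths and Spanò [11] studied the Dirichlet problem for sequences that depend only on the total degree.

We classify all systems with (P1) and (P2). A *block of order* $r\in\{1,2,3\}$ is the law with density proportional to
$$(\det Y)^{\beta-(r+1)/2}\prod_{i=1}^r\prod_{k=1}^{m_i}x_{ik}^{a_{ik}-1}\tag{1.2}$$
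on the convex body
$$\Big\{Y\text{ real positive semidefinite of order }r,\quad x_{ik}\ge0,\quad Y_{ii}+\sum_kx_{ik}=1\Big\}.$$
Here $m_i\ge0$, $a_{ik}>0$ and $\beta>(r-1)/2$. Its polynomials are defined in Section 1.2. Put $\eta(\beta)=0$ for $\beta\ge\frac12$ and $\eta(\beta)=2-2\beta$ for $\beta<\frac12$.

**Theorem 1.1.** *A system satisfies (P1) and (P2) if and only if it is affinely isomorphic to a product of blocks, in each of which*
$$\beta\ge r-1,\qquad a_{ik}\ge\beta+a_{i1}+\dots+a_{i,k-1}+\eta(\beta)\quad\text{for all }i,k.\tag{1.3}$$
*The canonical correlations are then exactly the sequences (1.1).*

No density, differential equation or boundary smoothness is assumed. The blocks of order one are the Dirichlet laws, and for them (P2) is automatic.

**Corollary 1.2.** *Let $\alpha_1\ge\dots\ge\alpha_{d+1}>0$. The Dirichlet law $D_\alpha$ has an orthogonal polynomial basis with (P1) if and only if*
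$$\alpha_j\ge\alpha_{j+1}+\dots+\alpha_{d+1}+\eta(\alpha_{d+1}),\qquad j=1,\dots,d.$$
*The basis is then the stick-breaking Jacobi basis used in [13].*

So the condition of Koornwinder and Schwartz (see [11, Section 5.3]) is sharp when $\alpha_{d+1}>\frac12$, and no change of basis improves it. Below $\frac12$ there is a second region, which extends Gasper's condition $a+\beta\ge2$.

The parabolic biangle is the block of order two with $(m_1,m_2)=(1,0)$. I have not found the product formulae of order three, for real $\beta$, in the literature. The theorem does not describe the canonical correlations when (1.3) fails, and it does not cover complex bases or non-convex supports.

### 1.1. Outline of the paper

Section 2 finds the blocks that satisfy (P1). Section 3 differentiates the product formula at $e$, as in [5, 6], and shows that the tangent cone there is a product of rays and Lorentz cones. Section 4 shows that a Lorentz cone forces the $3\times3$ correlation matrices. Section 5 uses a ray to split off a Beta variable. Section 6 completes the proofs.

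### 1.2. Elements from distribution theory

Use the $P_n$ of degree one as coordinates $x_1,\dots,x_d$. A *scale* $(S,\kappa,s)$ consists of a number $s$, weights $\kappa\in\mathbb R_+^d$, and a second-order differential operator $S$ having all $P_n$ as eigenfunctions, such that
$$Sx^m=-(\kappa\cdot m)(\kappa\cdot m+s-1)\,x^m+\text{terms of lower }\kappa\text{-degree}.\tag{1.4}$$
Then $SP=-M(M+s-1)P$, where $M=M(P)$ is the $\kappa$-degree of $P$.

**Correlation matrices.** Let $E_r(\beta)$ be the block with all $m_i=0$, with $e$ the matrix of ones. It has $r$ scales, which we call *open*.

* $E_1(\beta)$ is a point, with the scale $(0,0,\beta)$.
* $E_2(\beta)$ is $[-1,1]$ with weight $(1-x^2)^{\beta-3/2}$ and Gegenbauer polynomials $c_\ell^\beta$, normalized by $c_\ell^\beta(1)=1$. It has two copies of the scale $\big(\frac14[(1-x^2)\partial^2-(2\beta-1)x\partial],\frac12,\beta\big)$.
* On $E_3(\beta)$ write $x_1=Y_{23}$, and so on. Define
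$$\Delta_1=(1-x_2^2)\partial_2^2+(1-x_3^2)\partial_3^2+2(x_1-x_2x_3)\partial_2\partial_3-(2\beta-1)(x_2\partial_2+x_3\partial_3),$$
and $\Delta_2,\Delta_3$ cyclically. The scales are $(\Delta_i/4,\kappa^i,\beta)$, where $\kappa^i$ has weight $0$ on $x_i$ and $\frac12$ on the other coordinates.

When $2\beta\ge3$ is an integer, $E_3(\beta)$ is the Gram matrix of three independent uniform unit vectors in $\mathbb R^{2\beta}$, and $\Delta_i$ is the Laplacian in the $i$th vector. The moments are rational in $\beta$, so the $\Delta_i$ commute and are symmetric for all $\beta>1$.

The $\Delta_i$ are triangular on monomials, with distinct joint eigenvalues. Hence they have a joint eigenbasis $Q_n=x^n+\cdots$, whose monomials $x^m$ satisfy $\kappa^i\cdot(n-m)\in\mathbb Z_+$. We take $P_n=Q_n/Q_n(e)$ whenever all $Q_n(e)\ne0$. For $\beta=2$, compare the genus two Schur polynomials of [1].

**Beta steps.** Given an open scale $(S,\kappa,s)$ and $a>0$, let $t\sim\mathrm{Beta}(a,s)$ and $z\sim\pi$ be independent. The new system is the law of $(t,y)$, where $y_j=(1-t)^{\kappa_j}z_j$. Its base point is $(0,e)$, and its polynomials are $\varphi_{n,M(P)}(t)P(z)$, with
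$$\varphi_{n,M}(t)=(1-t)^M\,{}_2F_1(-n,n+2M+a+s-1;a;t).$$
The scale that was used is now *closed*. It is replaced by the open scale
$$\Big(t(1-t)\partial_t^2+(a-(a+s)t)\partial_t+\frac{S}{1-t},\ (1,\kappa),\ a+s\Big),$$
whose degree is $n+M$. Each old scale remains a scale, acting on $z$ and giving weight zero to $t$.

The block (1.2) is obtained from $E_r(\beta)$ by steps with parameters $a_{i1},a_{i2},\dots$ along the $i$th open scale. Its functions are orthogonal by construction. They are polynomials of the correct degree: multiplication by $\prod Y_{ii}^{M_i}$ homogenizes a polynomial of $E_r(\beta)$, and each step contributes a homogeneous factor of degree $n$. A dimension count shows that they form a basis.

A $d$-dimensional product of blocks has $d$ distinct scales with $S\ne0$. Their weights are linearly independent, their joint eigenvalues separate the $P_n$, and their second-order coefficients vanish at $e$.

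## 2. Integral representations for the blocks

Call a sequence indexed by the polynomials a *moment sequence* if it equals $\int P\,d\nu$ for a finite positive measure $\nu$ on $K$. Moment sequences form a closed convex cone. Property (P1) says that this cone is closed under products.

### 2.1. Correlation matrices

**Proposition 2.1.** *$E_r(\beta)$ satisfies (P1) if and only if $\beta\ge r-1$.*

*Proof.* The case $r=1$ is trivial and $r=2$ is Gasper's theorem. Let $r=3$, and first let $2\beta=4m$.

Write $x$ as the Gram matrix of unit vectors $X_i\in\mathbb H^m=\mathbb R^{4m}$, moved by a uniform element of $O(4m)$. Write $y$ as the Gram matrix of unit quaternions $q_1,q_2,q_3=1$. Let $z$ be the Gram matrix of the $q_iX_i$. Each $q_i$ acts isometrically, so $\mathbb EQ_n(z)$, as a function of $x$, has the same joint eigenvalue as $Q_n$. At $x=e$ we have $z=y$. Therefore
$$Q_n(x)Q_n(y)=Q_n(e)\,\mathbb EQ_n(z).\tag{2.1}$$

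Assume $|x_3|<1$. The quaternionic inner product of $X_1$ and $X_2$ is $x_3+(1-x_3^2)^{1/2}w$, where $w$ lies in the unit ball of the imaginary quaternions. It determines the Gram matrix of $X_1,X_2,q_1X_1,q_2X_2$. The part of $X_3$ orthogonal to $X_1,X_2$ has a uniform direction, and only two coordinates $w'$ of that direction affect $z$.

Thus $z$ is a correlation matrix determined by $(x,y,w,w')$, by a rule that does not involve $\beta$. The variables $w\in B^3$ and $w'\in B^2$ are independent, and both have density proportional to $(1-|\cdot|^2)^{\beta-3}$. Both sides of (2.1) are then rational in $\beta$. So (2.1) holds for all $\beta>2$, and for $\beta=2$ with $w,w'$ uniform on spheres. It gives $Q_n(e)\neq0$ and, by continuity, (P1).

For $1<\beta<2$, (2.1) holds with the moments of $w$ continued rationally. Take $(q_1,q_2)=(\mathbf i,\mathbf j)$ and let $x$ come from three pairwise non-parallel vectors in a plane. Then $z$ is an invertible affine function of $w$ alone. Under (P1), $m_{x,y}$ would give $(1-|w|^2)^2$ the integral
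$$\frac{(2\beta-4)(2\beta-2)}{(2\beta-1)(2\beta+1)}<0,$$
which is impossible. ∎

### 2.2. Beta steps

Let $a\ge s\ge\frac12$. Let $(U_1^2,U_2^2,1-|U|^2)$ be Dirichlet$(\frac12,s-\frac12,a-s)$, with $U_1$ symmetric and $U_2\ge0$. A zero parameter means a zero coordinate. For $t,t'\in[0,1]$ put
$$Z=(\rho,0)+RU,\qquad \rho^2=(1-t)(1-t'),\qquad R^2=tt'.$$
The next formula underlies [13]. We include a proof.

**Lemma 2.2.** *For $2M\in\mathbb Z_+$ (with $M=0$ if $s=\frac12$),*
$$\varphi_{n,M}(t)\varphi_{n,M}(t')=\mathbb E\big[\varphi_{n,M}(1-|Z|^2)\,c^s_{2M}(Z_1/|Z|)\big].\tag{2.2}$$

*Proof.* Let $\Delta=\partial_1^2+\partial_2^2+(2s-2)z_2^{-1}\partial_2$. For polynomials even in $z_2$, a check on monomials gives
$$\mathbb Ef(Z)=\sum_m\frac{(R^2/4)^m}{m!\,(a)_m}\Delta^mf(\rho,0).$$
Put $h=|z|^{2M}c^s_{2M}(z_1/|z|)$ and $b=s+2M$. Then $\Delta(h|z|^{2i})=4i(i+b-1)h|z|^{2i-2}$. If $\varphi_{n,M}(t)=\sum_iA_i(1-t)^{M+i}$, the right side of (2.2) therefore equals
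$$\rho^{2M}\sum_iA_i(b)_i\sum_m\binom im\frac{R^{2m}\rho^{2i-2m}}{(a)_m(b)_{i-m}}.$$
This is the left side by Bateman's bilinear formula, which is the two-type case of [11, Proposition 2.1]. ∎

**Proposition 2.3.** *A block satisfies (P1) if and only if (1.3) holds.*

*Proof.* Suppose a step produces a system with (P1). Then $\sup|P|^2\le\sup|P|$, so $|P|\le1$. Since $\varphi_{1,0}(t)=1-(a+s)t/a$, we get $a\ge s$. Also, $m_{x,y}$ is carried by $\{t=0\}$ when $x$ and $y$ lie there, so the previous system has (P1). With Proposition 2.1, this proves necessity when $\beta\ge\frac12$.

Conversely, multiply (2.2) by $P(z)P(z')$. A step with $a\ge s\ge\frac12$ then preserves (P1) provided that, for all $t,t'\in(0,1)$,
$$P\mapsto\mathbb E\big[c^s_{2M(P)}(Z_1/|Z|)\,\big|\,|Z|\big]\quad\text{is almost surely a moment sequence.}\tag{2.3}$$

*The case $\beta\ge\frac12$.* We show that $P\mapsto c^s_{2M(P)}(\theta)$ is a moment sequence for every open scale and every $\theta\in[-1,1]$. This is clear for $E_1$ and $E_2$. For $E_3$ it is evaluation at $(1,\theta,\theta)$, because $\Delta_1$ restricts to the Gegenbauer operator on that edge.

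The property passes to the new scale after a step. Take $Z'=(\theta,\sqrt{(1-\theta^2)B})$ with $B\sim\mathrm{Beta}(s-\frac12,a)$. Then
$$\mathbb E\big[\varphi_{n,M}(1-|Z'|^2)\,c^s_{2M}(Z_1'/|Z'|)\big]=c^{s+a}_{2n+2M}(\theta).$$
Indeed, the integrand is an orthogonal polynomial of degree $2n+2M$ for the weight $z_2^{2s-2}(1-|z|^2)^{a-1}$. Its conditional mean given $z_1=\theta$ is therefore orthogonal to lower degrees for the marginal weight, and it equals $1$ at $\theta=1$. The other open scales keep the property through the face $t=0$.

*The case $\beta<\frac12$.* Here $r=1$. The first step is covered by Gasper's theorem, so consider a later step, for which $s\ge2$. Put $g=a-s\ge0$.

In the previous system $Y=Y_{11}$ is $\mathrm{Beta}(\beta,s-\beta)$. By the same orthogonality argument, each $P$ of degree $k$ satisfies
$$\mathbb E[P\mid Y]=r_k(Y):={}_2F_1(-k,k+s-1;s-\beta;1-Y).$$
So a sequence depending only on $k$ is a moment sequence exactly when it equals $\int r_k\,d\nu$ for a positive measure $\nu$ on $[0,1]$.

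Here (2.3) is also necessary. To see this, take $z=z'=e$ and integrate $\varphi_{n,k}\,r_k$ against the measure in (P1). The result is (2.2). The $\varphi_{n,k}$ span $(1-t)^k\mathbb R[t]$, so disintegration in $t$ gives (2.3).

Given $|Z|$, the sequence in (2.3) is a positive multiple of
$$I_k(g,\tau)=\int_{-1}^1c_{2k}^s(\theta)(\theta-\tau)_+^{g-1}(1-\theta^2)^{s-3/2}d\theta,\qquad \tau=\frac{|Z|^2+\rho^2-R^2}{2\rho|Z|}.$$
For $g=0$, read the power as a point mass at $\tau$. When $R>\rho$, every $\tau<1$ occurs, or every $\tau\in(-1,1)$ if $g=0$. For $g'>g$, the sequence $I(g',\tau)$ is a positive integral of the $I(g,\tau')$ over $\tau'$. It therefore suffices to prove positivity at $g=2-2\beta$ and failure for $1<g<2-2\beta$.

Write $Y=WB$ with independent $W\sim\mathrm{Beta}(\frac12,s-\frac12)$ and $B\sim\mathrm{Beta}(\beta,\frac12-\beta)$. Since $c^s_{2k}(\sqrt w)={}_2F_1(-k,k+s-1;s-\frac12;1-w)$, we have $\mathbb E[c^s_{2k}(\sqrt W)\mid Y]=r_k(Y)$. Hence $I_k$ is proportional to $\mathbb E[r_k(Y)f(Y)]$ whenever
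$$\mathbb Ef(\theta^2B)=\tfrac12\big[(\theta-\tau)_+^{g-1}+(-\theta-\tau)_+^{g-1}\big],\qquad0\le\theta\le1.\tag{2.4}$$

Let $g-1=p:=1-2\beta$ and $\sigma=|\tau|$. Euler's integral and [16, (15.4.9), (15.4.11), (15.4.17)] give, for a constant $C>0$,
$$\mathbb E(\theta^2B-\sigma^2)_+^{p/2}=C(\theta-\sigma)_+^p,$$
$$\mathbb E(\sigma^2-\theta^2B)_+^{p/2}=\tfrac12\big[(\sigma+\theta)^p+\operatorname{sgn}(\sigma-\theta)|\sigma-\theta|^p\big].$$
So (2.4) has the non-negative solution
$$f(y)=\frac1{2C}(y-\tau^2)_+^{p/2}+\mathbf 1_{\tau<0}\,(\tau^2-y)_+^{p/2}.$$

Now let $1<g<2-2\beta$ and $\tau<-1$. Comparing power series, (2.4) is solved by
$$f(y)=|\tau|^{g-1}\,{}_2F_1\big(\tfrac{1-g}2,1-\tfrac g2;\beta;y/\tau^2\big).$$
All coefficients after the first are negative, and $1-g/2>\beta$. The value of the series at $1$ is therefore less than ${}_2F_1(\frac{1-g}2,\beta;\beta;1)=0$. So $f$ is negative near $y=1$ when $\tau$ is near $-1$. The $r_k$ determine signed measures, so $I(g,\tau)$ is not a moment sequence. ∎

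## 3. Differential operators and the tangent cone

In Sections 3–5 we consider an arbitrary system with (P1) and (P2). As above, $|P_n|\le1$. We use the coordinates $u_j=1-x_j$ on $V=\mathbb R^d$, so that $e=0$ and $K\subset\mathbb R_+^d$. Let $C$ be the closed cone generated by $K$. A covector $\xi$ is *normal* at $y\in K$ if $\langle\xi,\cdot\rangle$ attains its minimum over $K$ at $y$.

### 3.1. The generators

Define $T_uP_n=P_n(u)P_n$, so that $T_uf(y)=\int f\,dm_{u,y}=T_yf(u)$. Let $G_v$ be the derivative of $T_u$ at $u=0$ in the direction $v$. The $G_v$ commute, are symmetric in $L^2(\pi)$, and do not raise degrees. Moreover
$$G_vf(0)=\partial_vf(0),\qquad G_vu_j=v_j(1-u_j).$$

**Lemma 3.1.** *$G_v$ is a second-order differential operator. Its symbol is $\Gamma_v(u,\xi)=\lambda_v(u,\xi)+\omega_v(u,\xi)$, where $\lambda_v$ is linear and $\omega_v$ is homogeneous quadratic in $u$. Furthermore:*

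1. *$\Gamma_v(y,\cdot)\ge0$ for $v\in C$ and $y\in K$. Normals at $y$ lie in its kernel for every $v$.*
2. *$\lambda_v(w,\xi)=\lambda_w(v,\xi)$.*
3. *$\int\Gamma_v(u,\xi)\,\pi(du)=\sum_j\sigma_jv_j\xi_j^2$, where $\sigma_j=\int x_j^2\,d\pi$.*
4. *The Poisson brackets $\{\Gamma_v,\Gamma_w\}$ vanish.*

*Proof.* If $v\in C$, $f\ge0$ on $K$ and $f(y)=0$, then $G_vf(y)\ge0$. Property (P2) says that $G_v|\cdot-y|^4$ vanishes at $y$. If $f$ vanishes to third order at $y$, then $|f|\le\epsilon|\cdot-y|^2+C_\epsilon|\cdot-y|^4$ on $K$, so $G_vf(y)=0$. Thus $G_v$ has order two and a non-negative symbol.

For a normal $\xi$, put $\ell=\langle\xi,\cdot-y\rangle$ and $f=\ell(1-N\ell)^2$. Then $G_v\ell(y)\ge4N\Gamma_v(y,\xi)$ for all $N$, which proves (1). The normals at $0$ span, so $\Gamma_v(0,\cdot)=0$.

For (2), apply $\partial_wG_vf(0)=\partial_vG_wf(0)$ to $f=\langle\xi,u\rangle^2$. Symmetry gives (3), and commutativity gives (4). ∎

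We write $\Gamma_v[f,g]$ for the polarized symbol applied to $df,dg$. Boundary conditions like (1) are basic in the theory of polynomial diffusions [3, 9].

### 3.2. The tangent cone is symmetric

We use the following classical fact about tube domains [12, 15, 17]. Let $\Omega\subset\mathbb R^d$ be an open convex cone containing no line. Let $\mathfrak g_1$ be the space of quadratic maps $q$ whose polarizations $q(\xi,\cdot)$ all lie in the Lie algebra $\mathfrak{aut}(\Omega)$. Then $\dim\mathfrak g_1\le d$. If equality holds, $\Omega$ is the symmetric cone of a Euclidean Jordan algebra, and $\mathfrak g_1$ consists of the maps $\xi\mapsto Q(\xi)w$, where $Q$ is the quadratic representation. Our reference for Jordan algebras is [8].

**Proposition 3.2.** *$C$ is the cone of squares of a Euclidean Jordan algebra $V\cong V^*$. Moreover $\lambda_{\alpha v}(u,\xi)=\langle Q(\xi)v,u\rangle$, where $\alpha$ acts as a positive constant on each simple ideal.*

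*Proof.* Write $\lambda(v,u;\xi,\eta)$ for the polarized form. It is positive semidefinite for $v,u\in C$.

Let $\xi$ be normal to $C$ at $u$. Projecting $u-\xi$ onto the sets $nK$ gives points $y_n\in K$ with $ny_n\to u$ and normals $\xi_n\to\xi$. Hence $\lambda(v,u;\xi,\cdot)=0$. So the linear vector fields $u\mapsto\lambda(v,u;\eta,\cdot)$ are tangent to $\partial C$ and lie in $\mathfrak{aut}(C)$. Equivalently, $q_v(\xi)=\lambda_v(\cdot,\xi)$ lies in $\mathfrak g_1$ for the dual cone $C^*$.

We show that $v\mapsto q_v$ is injective. Suppose not. Fix interior points $v\in C$ and $\xi\in C^*$, and let $Du=\lambda(v,u;\xi,\cdot)$. By Lemma 3.1(2), $\ker D\ne0$. For $t\ge0$, $e^{-tD}$ preserves $C$ and does not increase $\langle\xi,\cdot\rangle$ there, so it is bounded. Its Cesàro limit is a projection onto $\ker D$ that preserves $C$. Hence $Du^*=0$ for some non-zero $u^*\in C$.

Since $v$ is interior, $\lambda(u^*,w;\xi,\cdot)=0$ for all $w$. For $\eta\in C^*$, the flow of $w\mapsto\lambda(u^*,w;\eta,\cdot)$ thus preserves both $C$ and $\langle\xi,\cdot\rangle$, so it is almost periodic. Along it $\langle\eta,w\rangle$ is monotone for $w\in C$, hence constant. Therefore $\lambda_{u^*}=0$.

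Choose $j$ with $u_j^*>0$, and put $X=\Gamma_{u^*}[u_j,\cdot]$ and $b=u_j^*(1-u_j)$. The vector field $X$ is tangent to $\partial K$ and homogeneous, so its flow $\Phi_t$ preserves every $\epsilon K$. Symmetry gives $\int(Xf+bf)\,d\pi=0$. Integrating along the flow,
$$\int f\,d\pi=\int f(\Phi_t)\exp\Big(\int_0^tb(\Phi_s)\,ds\Big)d\pi,$$
first for smooth $f$ and then for bounded Borel $f$. For $f=\mathbf 1_{\epsilon K}$ with $\epsilon$ small this is impossible, because $b>0$ there and $\pi(\epsilon K)>0$.

So $C$ is symmetric and $q_v(\xi)=Q(\xi)Bv$ with $B$ invertible. Lemma 3.1(2) gives $Q(\xi)B=B^{T}Q(\xi)$. Hence $B$ is symmetric and commutes with Jordan multiplication. It is therefore scalar on each simple ideal, and positive because $\lambda\ge0$. ∎

From now on we use $H_v=G_{\alpha v}$, and $\Gamma_v=\lambda_v+\omega_v$ denotes its symbol. The $\lambda_v$ are the symbols of affine diffusions on $C$; compare [7]. Let $D_v$ be the Hamiltonian vector field of $\lambda_v$:
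$$\dot\xi=Q(\xi)v,\qquad\dot u=-2\{v\,\xi\,u\},\qquad\{v\,\xi\,u\}=v(\xi u)+u(\xi v)-(vu)\xi.$$
The terms quadratic in $u$ in Lemma 3.1(4) give
$$D_v\omega_w=D_w\omega_v.\tag{3.1}$$

### 3.3. The simple ideals have rank at most two

Let $c$ be a primitive idempotent in a simple ideal $V'$. Write the Peirce decomposition as $V=\mathbb Rc\oplus V_{1/2}\oplus V_0$ and $u=tc+z+u_0$. The other ideals lie in $V_0$.

**Proposition 3.3.** *The rank of $V'$ is one or two. For $\xi\in V_0$:*

1. *In rank one, $\Gamma_c(u,\xi)=t\,\lambda_w(u_0,\xi)$ for some $w\in C\cap V_0$.*
2. *In rank two, $\Gamma_c(u,\xi)$ is the determinant of the $V'$-component of $u$, times a quadratic form in the $V'$-component of $\xi$.*

*Proof.* The form $\lambda_c$ vanishes to second order along $\xi\in V_0$, and every $D_v$ is tangent to that set. By (3.1), the restriction $h$ of $\omega_c$ to $\xi\in V_0$ is annihilated by every $D_v$.

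Take $v=\xi^{-1}$, the inverse in $V_0$. Then $D_v$ is the Euler field giving weights $1,0,-1,-2$ to $\xi,t,z,u_0$. Hence
$$h=t\,\phi(u_0;\xi)+\psi(z,z;\xi),$$
with $\phi$ linear in $u_0$.

In rank one, $z=0$. Choose $w$ so that $\phi=\lambda_w$ when $\xi$ is the unit of $V_0$. Both functions are invariant under the flows of the $D_v$, $v\in V_0$, which move $\xi$ through an open set. So $\phi=\lambda_w$, and $w\in C$ because $h\ge0$ on $K$.

In higher rank take $v\in V_{1/2}$. The Peirce rules give $\dot\xi=0$, $\{v\,\xi\,z\}=\langle\xi v,z\rangle c$ and $\{v\,\xi\,u_0\}=2u_0(\xi v)$. For invertible $\xi$, the element $v'=\xi v$ is arbitrary in $V_{1/2}$. Therefore
$$\phi(u_0;\xi)\langle v',z\rangle+4\psi(z,u_0v';\xi)=0.$$
Taking $u_0$ to be the unit of $V_0$ expresses $\psi$ through $\phi$. Also, $\phi(u_0;\xi)=0$ whenever multiplication by $u_0$ is singular on $V_{1/2}$.

In rank two this makes $h$ a multiple of the determinant. The $D_v$ from the other ideals then show that the multiple does not depend on their components of $\xi$. This is (2).

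In rank at least three, the singular $u_0$ span $V_0$, so $h=0$. Choose $c$ generic, so that $c_j>0$ for every coordinate $u_j$ that does not vanish on $V'$. By Lemma 3.1(3), each $\xi\in V_0$ is then a combination of coordinates that vanish on $V'$. This is false for non-zero $\xi\in V_0\cap V'$. ∎

## 4. Lorentz cones and correlation matrices

**Proposition 4.1.** *If $V$ is simple of rank two, then $d=3$ and the system is $E_3(\beta)$ for some $\beta>1$.*

In this section $\langle\cdot,\cdot\rangle$ is the Lorentz form, which we also use to identify $V^*$ with $V$. We have $d\ge3$. Put $U=\langle u,u\rangle$ and $X=\langle\xi,\xi\rangle$. After multiplying all $H_v$ by a constant,
$$\lambda_v=2\langle v,\xi\rangle\langle u,\xi\rangle-\langle u,v\rangle X,$$
and $D_v$ is
$$\dot\xi=2\langle v,\xi\rangle\xi-Xv,\qquad\dot u=-2\big(\langle v,\xi\rangle u+\langle u,\xi\rangle v-\langle u,v\rangle\xi\big).$$

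By Proposition 3.3(2), there are a cubic form $k$ and a trilinear form $A$, symmetric in its first two arguments, with
$$\omega_\xi(u,\xi)=-3\big[Uk(\xi)+XA(u,u;\xi)\big].$$
We have $D_v(\xi/X)=-v$, and $D_w\omega_v=-2\omega_v$ at $w=\xi/X$. So (3.1) gives $\omega_v=D_v(Uk/X+A)$, that is,
$$\begin{aligned}\omega_v={}&-U\partial_vk(\xi)-XA(u,u;v)-2\langle v,\xi\rangle A(u,u;\xi)\\&-4\langle u,\xi\rangle A(u,v;\xi)+4\langle u,v\rangle A(u,\xi;\xi).\end{aligned}\tag{4.1}$$

Put $h(c)=A(c,c;c)$. For null $c$,
$$\Gamma_c(u,c)=-3k(c)U,\qquad\Gamma_v(c,c)=2\langle v,c\rangle h(c).\tag{4.2}$$
Write $\langle c,u\rangle=\sum c_j^\flat u_j$. For null $c\in C$, Lemma 3.1(3) gives
$$-k(c)=\mathrm{const}\cdot\sum_j\sigma_jc_j(c_j^\flat)^2,\tag{4.3}$$
with a positive constant. In particular $k(c)<0$ for generic null $c\in C$.

**Lemma 4.2.** *The cubic $h$ vanishes on at least two real null rays, but not on the whole null cone.*

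*Proof.* Let $c\in C$ be null with $k(c)\ne0$, and let $y$ maximize $\langle c,\cdot\rangle$ on $K$. Then $\Gamma_v(y,c)=0$ for all $v$, so $y$ is null by (4.2). The covector $y$ is therefore normal at $y$, and (4.2) gives $h(y)=0$. If all these maximizers lay on one ray, $\max_K\langle c,\cdot\rangle$ would tend to zero as $c$ approaches that ray. This is impossible, because $K$ has interior points.

Suppose $h=0$ on the null cone $N$. By (4.1), the $\xi$-gradient of $\Gamma_v$ at $u=\xi=c\in N$ is
$$-2hv+2\langle v,c\rangle\nabla h-2\langle\nabla h,v\rangle c=0,$$
since $\nabla h$ is parallel to $c$. So the $\Gamma_v$ descend to Poisson commuting functions on $T^*N$, which has dimension $2d-2$.

Regard $\Gamma=\lambda+\omega$ as a vector-valued map on $T^*N$. Its rank is at most $d-1$, so the Zariski closure of its image is an irreducible cone of dimension at most $d-1$. Letting $u\to0$ shows that this cone contains the values of $\lambda$, which are Zariski dense in the null cone. Hence $\Gamma$ is null. Separating degrees in $u$ gives $\langle\lambda,\omega\rangle=\langle\omega,\omega\rangle=0$, so $\omega=p\lambda$ for a scalar function $p$.

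The quadratic forms $\lambda_v(u,\cdot)$ have no common factor, so $p$ does not depend on $\xi$. By (3.1), $\lambda_vD_wp=\lambda_wD_vp$. As $D_vp$ is linear in $\xi$, it vanishes for the same reason. So $p$ is constant, and it is zero by homogeneity. Then $\Gamma_v(y,c)=2\langle v,c\rangle\langle y,c\rangle$ at the maximizer $y$, which is not zero for all $v$. ∎

**Lemma 4.3.** *On the complex null cone, $k=4h/3$, and every non-zero root of $k$ is a critical point of its restriction to the cone.*

*Proof.* Fix a complex null vector $c\neq0$ and $w\perp c$. Put $q=\langle u,c\rangle$ and $g=\nabla k(c)$. Define $L$ by $\langle Lu,u'\rangle=A(u,u';c)$, and put $b=Lc$. At $\xi=c$, (4.1) gives
$$\Gamma_w=F:=-U\langle g,w\rangle-4q\langle Lu,w\rangle+4\langle u,w\rangle\langle b,u\rangle,$$
$$\nabla_\xi\Gamma_c=E:=-2Ug-4\langle Lu,u\rangle c-4\langle b,u\rangle u+4qLu.$$
With $\partial_E$ acting on $u$, the equation $\{\Gamma_c,\Gamma_w\}=0$ reads
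$$\partial_EF+6k\,\langle u,\nabla_\xi\Gamma_w\rangle=0.\tag{4.4}$$

At $u=sc+w$, where $q=0$, its ingredients are
$$\partial_EF/U=4\langle g,u\rangle\langle g,w\rangle+24k\langle Lu,w\rangle-32\langle b,u\rangle^2-16h\langle Lu,u\rangle-8U\langle b,g\rangle,$$
$$\langle u,\nabla_\xi\Gamma_w\rangle/U=-\partial_u\partial_wk+2\langle Lu,u\rangle-4\langle Lu,w\rangle+4A(u,c;u).$$
The coefficients of $s^2$ and $s$ in (4.4) give
$$h(3k-4h)=0,\qquad k\,\partial_wh=4h\langle b,w\rangle.$$
The cone is irreducible and $h\not\equiv0$ on it. Hence $k=4h/3$, and $g\equiv4b$ modulo $c$.

Now let $k(c)=0$. Then $\langle b,c\rangle=\langle E,c\rangle=0$, and $\partial_EF=0$ for all $u$. We differentiate this identity along $c$, using
$$\partial_cF=-12q\langle b,w\rangle,\qquad\partial_cE=-12qb-12\langle b,u\rangle c+\mathrm{const}\cdot qc.$$
Dividing by $q$ and setting $q=0$ leaves
$$4\langle b,u\rangle\langle b,w\rangle=\langle b,b\rangle\langle u,w\rangle\qquad(u,w\perp c).$$
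Taking $u=w=b$ gives $\langle b,b\rangle=0$. Then $\langle b,w\rangle=0$, and so $\langle g,w\rangle=0$, for all $w\perp c$. ∎

*Proof of Proposition 4.1.* Let $r\in C$ be a non-zero null root of $k$. A coordinate $u_j$ that vanishes at $r$ is non-negative on $C$, so it is proportional to $\langle r,\cdot\rangle$. By (4.3), exactly one coordinate $u_j$ does so. Near $r$, (4.3) gives $-k(c)\ge\mathrm{const}\sum_{i\ne j}(c_i^\flat)^2$. So $r$ is a non-degenerate critical point of $k$ on the sphere of null rays.

Such roots exist by the two lemmas. If $d\ge4$, the Morse lemma produces non-critical complex roots nearby, contrary to Lemma 4.3. So $d=3$.

On the null conic, $k$ is a real binary sextic with only multiple roots. Two roots are real, and real roots are exactly double. Hence there are three real double roots $r_1,r_2,r_3$, with $\langle r_j,\cdot\rangle$ proportional to $u_j$. After rescaling the coordinates,
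$$U=(u_1+u_2+u_3)^2-2(u_1^2+u_2^2+u_3^2),\qquad r_1=(0,1,1),\ \text{and cyclically}.$$
The null vectors in $C$ are $c=(\delta_1^2,\delta_2^2,\delta_3^2)$ with $\sum\delta_j=0$, and $k$ is a negative multiple of $c_1c_2c_3$.

The symbols of the $\Delta_j$, written in $u=1-x$, are $\lambda_{r_j}+\omega^0_{r_j}$. They have the form (4.1), with $k^0=\frac43h^0=-\frac43c_1c_2c_3$ on the cone. For a suitable $\gamma>0$, the difference $\omega-\gamma\omega^0$ therefore has the form (4.1) with $k=0$, and with $h=0$ on the cone.

For this difference, $E$ vanishes at $c=r_j$. Indeed, in both systems $\Gamma_{r_j}(u,\cdot)$ is non-negative on an open set of $u$ and vanishes at $\xi=r_j$. Reading $E=0$ modulo $c$ gives $L=\theta+\gamma_j\langle c,\cdot\rangle c$, and substituting back gives $\theta=0$. Since $c=-\delta_2\delta_3r_1-\delta_1\delta_3r_2-\delta_1\delta_2r_3$ on the cone,
$$0=h(c)=-4\delta_1\delta_2\delta_3\sum_j\gamma_j\delta_j^3.$$
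The three cubes are linearly independent, so $\omega=\gamma\omega^0$.

After one more dilation, and multiplication of the $H_v$ by a constant, $H_{r_j}$ has the symbol of $\Delta_j$. Non-negativity of that symbol places $K$ inside the set of correlation matrices. The sum of the symbols is non-degenerate in the interior of that set, so $K$ is the whole set.

Our formula for $G_vu_i$ now gives
$$H_{r_j}=\Delta_j+\sum_{i\ne j}\epsilon_iu_i\partial_{u_i}$$
for some $\beta>\frac12$ and constants $\epsilon_i$. The coefficient of $\partial_{u_1}\partial_{u_3}$ in $[H_{r_1},H_{r_2}]$ is $2[(\epsilon_3-\epsilon_2)u_2-\epsilon_3u_1]$. By symmetry all $\epsilon_i$ vanish.

So the $P_n$ are multiples of the $Q_n$, and $\int Q_n\,d\pi=0$ for $n\ne0$ determines the moments of $\pi$. In particular $\int\det Y\,d\pi=(2\beta-1)(2\beta-2)/(2\beta)^2$. This forces $\beta>1$, and the system is $E_3(\beta)$. ∎

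## 5. Rays and Beta steps

### 5.1. An ordering of the rays

Let $\mathbb Rc_j$ be the ideals of rank one, with coordinates $t_j$ and constants $\alpha_j$. By Proposition 3.3(1),
$$\Gamma_{c_j}[t_l,t_l]=\tau_{jl}\,t_jt_l\qquad(j\ne l),$$
with $\tau_{jl}\ge0$.

**Lemma 5.1.** *If $\tau_{jl}>0$, then $\alpha_j\ge\alpha_l+\frac12$.*

*Proof.* Write $H,\Gamma,t,\alpha,\tau$ for $H_{c_j},\Gamma_{c_j},t_j,\alpha_j,\tau_{jl}$.

*A variance inequality.* Differentiate the eigenvalue equation for $H$ along $c_j$ at $0$. This shows that
$$\partial_{c_j}^2T_u\big|_{u=0}=\frac{H^2}{\alpha(\alpha+1)}+G_v\qquad\text{for some }v.$$
Let $F$ be a polynomial with $F(y)=0$ and $dF(y)$ normal at $y$. At $y$, every $G_vF^2$ vanishes, and $H^2F^2=2(HF)^2+2H\Gamma[F,F]$. The second-order term of the inequality $T_uF^2(y)\ge(T_uF(y))^2$ is non-negative on $C$. In the direction $c_j$ it gives
$$\alpha\,H\Gamma[F,F](y)\ge(HF(y))^2.\tag{5.1}$$

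*A normal form.* Write $u=tc_j+u_0$. We have $\Gamma[t,u_0]=t^2b+O(|u||u_0|)$ for some $b\in V_0$. Use the coordinates $t$ and $\tilde u=u_0-t^2b/2$, with weights $1$ and $2$. Let $p$ be the $c_l$-coordinate of $\tilde u$. By Proposition 3.3(1), the parts of lowest weight of $H$ and $H_{c_l}$ are
$$t\partial_t^2+\alpha\partial_t+t\big(\lambda_w(\tilde u,\partial)+b'\cdot\partial\big)+t^3E',\qquad p\partial_p^2+\alpha_l\partial_p+t^2E''.$$
Here $E',E''$ are second-order operators in $\tilde u$ with constant coefficients.

These two parts commute. The term containing $\partial_t$ in the commutator gives $E''=0$. The remaining terms show that $b_l'=\tau\alpha_l$ and that $E'$ does not involve $\partial_p$.

*A test function.* As in Proposition 3.2, choose $y\in K$ with $y=\delta(c_j+o(1))$, $\delta=t(y)\to0$, and with normals $(\eta,\zeta)\to(0,c_l)$. These normals lie in the kernel of $\Gamma(y,\cdot)$, so $\eta=-\delta\langle\zeta,b\rangle+o(\delta)$. For suitable $\epsilon\to0$, the function
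$$F=\langle\zeta,\tilde u\rangle+\epsilon t^2+\tfrac\tau4(t-\delta)^2-\mathrm{const}$$
therefore vanishes at $y$ and has this normal as its differential. Moreover
$$\Gamma[F,F]=t\lambda_w(\tilde u,\zeta)+t^3E'(\zeta)+t\big(2\epsilon t+\tfrac\tau2(t-\delta)\big)^2+R.$$
The monomials of $R$ in $(t,\delta,\tilde u)$ have degree at least four, or have degree three and contain $\tilde u$. Since $\tilde u(y)=o(\delta)$, we have $R(y)=o(\delta^3)$ and $HR(y)=o(\delta^2)$. Also $E'(\zeta)\to0$.

Thus $\Gamma[F,F](y)=0$ gives $\lambda_w(\tilde u(y),\zeta)=o(\delta^2)$. It follows that
$$HF(y)=\tau\delta(\alpha_l+\tfrac12)+o(\delta),\qquad H\Gamma[F,F](y)=\tau^2\delta^2(\alpha_l+\tfrac12)+o(\delta^2).$$
Now (5.1) gives the claim. ∎

### 5.2. Removing one coordinate

**Proposition 5.2.** *Suppose every system of dimension $d-1$ with (P1) and (P2) is a product of blocks. Then so is every such system of dimension $d$ for which $V$ has an ideal of rank one.*

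*Proof.* Choose a rank one ideal $\mathbb Rc$ whose constant $\alpha_l$ is largest. Let $t$ be its coordinate, $V_0$ the sum of the other ideals, and $H=H_c$.

*Step 1: the marginal operator.* By Lemma 5.1 and Proposition 3.3(2), $\Gamma_v[t,\cdot]=0$ for all $v\in V_0$. By symmetry $H_vt=0$ as well.

For $v$ interior to $C\cap V_0$ and small $u$ interior to $C$, the form $\Gamma_v(u,\cdot)$ is positive definite on $V_0$. Since $H_vf=0$ implies $\Gamma_v[f,f]=0$, the joint kernel of the $H_v$, $v\in V_0$, is $\mathbb R[t]$. It is spanned by some of the $P_n$ and is preserved by $H$.

The function $\Gamma_c[t,t]$ vanishes where $t$ is maximal. After rescaling $t$ and $H$, we thus have $0\le t\le1$ on $K$ and
$$\Gamma_c[t,t]=t(1-t),\qquad Ht=a-(a+s)t.$$

*Step 2: the measure.* Let $Z=\Gamma_c[t,\cdot]$. Since $[H,t]=2Z+Ht$, the field $Z$ commutes with the $H_v$, $v\in V_0$. Write $Z=t\partial_t+Z_2$ with $Z_2$ quadratic. On $t=0$, commutation gives $D_vZ_2=0$ for the symbol of $Z_2$. For $v=\xi^{-1}$ this reads $-3Z_2=0$. So $Z=tZ'$, where $Z'$ is an affine vector field commuting with these $H_v$.

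One $P_n$ of degree one is a function of $t$. The others, $y_1,\dots,y_{d-1}$, have distinct non-zero joint eigenvalues for the $H_v$, $v\in V_0$. Hence $Z'y_i=-\kappa_iy_i$ for constants $\kappa_i$.

Put $z_i=y_i(1-t)^{-\kappa_i}$. In the coordinates $(t,z)$ we have $Z=t(1-t)\partial_t$, and the $H_v$, $v\in V_0$, act on $z$ alone. The flow of $Z$ preserves $K$, so $K\cap\{t<1\}=[0,1)\times K_0$ for a convex body $K_0$. The identity $\int(Zf+fHt)\,d\pi=0$ gives $s>0$ and
$$\pi=\mathrm{Beta}(a,s)\otimes\pi_0,$$
where $\pi_0$ has support $K_0$. Since $\mathbb E[y_i^2\mid t]$ is a polynomial of degree at most two, $\kappa_i\in\{0,\frac12,1\}$.

*Step 3: the polynomials.* For $u$ in the face $K_0=\{t=0\}$, the operator $T_u$ fixes $\mathbb R[t]$. So $m_{u,u'}$ is carried by $\{t=t(u')\}$. Hence $T_u$ is symmetric for $(1-t)^N\pi$, and, letting $N\to\infty$, for $\pi_0$. The distinct restrictions of the $P_n$ to $K_0$ are therefore orthogonal. They form a system with (P1) and (P2), which by hypothesis is a product of blocks.

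Let $(S_b,\kappa^b,s_b)$ be its $d-1$ scales. Each $S_b$ is diagonal and reduces to a directional derivative at $e$, so the $S_b$ span the same space as the $H_v$, $v\in V_0$. Their joint spectrum is simple. Hence each $P_n$ equals $\phi(t)P(z)$ for a basis polynomial $P$ of $K_0$.

For this to be a polynomial in $(t,y)$, the $\kappa$-degrees of the monomials of $P$ must be congruent modulo one. The admissible $\phi$ are then the elements of $(1-t)^M\mathbb R[t]$, where $M$ is the $\kappa$-degree of $P$. By orthogonality, the $P_n$ are exactly the $\varphi_{n,M}(t)P(z)$.

*Step 4: the weights.* The eigenvalue of $H$ on $(1-t)^MP(z)$ is $-aM$, by evaluation at $e$. It follows that
$$H=t(1-t)\partial_t^2+(a-(a+s)t)\partial_t+\frac t{1-t}S,\qquad SP=-M(M+s-1)P.$$
The symbol of $S$ vanishes at $e$ by Lemma 3.1(1), so $S=\sum\mu_bS_b$. Since $Hy^m$ is a polynomial, $(S,\kappa,s)$ satisfies (1.4). Therefore
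$$(\kappa\cdot m)(\kappa\cdot m+s-1)=\sum_b\mu_b(\kappa^b\cdot m)(\kappa^b\cdot m+s_b-1)\qquad\text{for all }m.$$

If $\kappa=0$, the system is the product of $K_0$ and a Beta law, and we are done. Otherwise the quadratic part has rank one, and the $\kappa^b$ are independent. So for one $b$ and some $\gamma>0$,
$$\kappa=\gamma\kappa^b,\qquad s-1=\gamma(s_b-1).$$

*Step 5: the scale is open.* Let $g$ be the projection of $z_iz_j$ on $\ker S_b$. The corresponding projection of $y_iy_j$ is $(1-t)^{\kappa_i+\kappa_j}g(y)$. Projection onto a set of basis polynomials does not raise degrees, so
$$\kappa_i+\kappa_j+\deg g\le2.\tag{5.2}$$
There are three cases.

(a) *$S_b$ was created by a Beta step with variable $t'$.* That step has the linear polynomial $\sigma\varphi_{1,0}(t')$, of $\kappa^b$-weight one. Here $\sigma$ is affine, and it is constant exactly when $S_b$ is open. The square of this polynomial projects to a multiple of $\sigma^2$. By (5.2), $S_b$ is open, and $\gamma\in\{\frac12,1\}$. If $\gamma=1$ we have a Beta step.

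If $\gamma=\frac12$, the congruence in Step 3 makes $\pi_0$ invariant under negation of the coordinates of positive weight. This exchanges the faces $t'=0$ and $t'=1$. They have equal dimension only if the block is an interval. The block is then a symmetric Beta law, that is, $E_2(s)$, and we have a Beta step from it.

(b) *$S_b$ comes from $E_2(\beta)$.* Then $Y_{12}^2$ projects to a multiple of $Y_{11}Y_{22}$, and $\gamma\in\{1,2\}$. If $\gamma=1$, (5.2) makes some $Y_{ii}$ constant, so one copy of the scale is open. If $\gamma=2$, both are constant. The block is then an interval, and we have a Beta step from it, regarded as a block of order one.

(c) *$S_b=\Delta_1/4$ comes from $E_3(\beta)$.* Then $Y_{12}Y_{13}$ projects to $Y_{11}Y_{23}/(2\beta)$. By (5.2), $\gamma=1$ and $Y_{11}$ is constant, so $S_b$ is open.

In each case the system is a product of blocks. ∎

## 6. Proofs of the main results

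*Proof of Theorem 1.1.* A product of systems has (P1) if and only if each factor does. By Proposition 2.3, a product of blocks therefore has (P1) exactly under (1.3). Its $d$ scales are independent, diagonal, and reduce to directional derivatives at $e$. So they span the operators $G_v$. The $G_v$ thus have order two, which is (P2).

Conversely, assume (P1) and (P2), and argue by induction on $d$. If $V$ has an ideal of rank one, apply Proposition 5.2.

Otherwise $V=\bigoplus V_i$ with every $V_i$ of rank two. By Proposition 3.3(2) and symmetry, the $H_v$ with $v\in V_i$ differentiate only along $V_i$. As in Step 1 above, the polynomials on $V_i$ form the joint kernel of the operators from the other ideals. They are therefore spanned by some of the $P_n$, and the projection to $V_i$ is a system with (P1) and (P2). By Proposition 4.1 it is some $E_3(\beta_i)$.

Each non-constant basis polynomial on $V_i$ is orthogonal to all polynomials in the other components, so the components are independent. The joint spectrum is simple, so the $P_n$ are products. Hence the system is a product of blocks.

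The statement on canonical correlations follows from (1.1). ∎

*Proof of Corollary 1.2.* Suppose a basis for $D_\alpha$ has (P1). The $d$ linear basis polynomials are all maximal at $e$, so $e$ is a vertex. Every orthogonal polynomial for $D_\alpha$ is an eigenfunction of the Wright–Fisher generator [11]. At $e$ this generator reduces to $\partial_v$ with $v$ interior to $C$, so it equals $G_v$.

The linear function $w\mapsto G_w|\cdot-y|^4(y)$ is non-negative on $C$ and vanishes at $v$. Hence it vanishes identically, which is (P2). A product of blocks that is a simplex is a single block of order one. The corollary now follows from Theorem 1.1. ∎

## References

[1] Arthamonov, S., Shakirov, Sh. and Yan, W. (2025). Cauchy identities for genus 2 Schur polynomials. arXiv:2506.18338.

[2] Bakry, D. and Huet, N. (2008). The hypergroup property and representation of Markov kernels. *Séminaire de Probabilités XLI*. Springer.

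[3] Bakry, D., Orevkov, S. and Zani, M. (2021). Orthogonal polynomials and diffusion operators. *Ann. Fac. Sci. Toulouse Math.* **30**.

[4] Bakry, D. and Zribi, O. (2015). Hypergroup properties for the deltoid model. arXiv:1503.07120.

[5] Connett, W.C. and Schwartz, A.L. (1990). Product formulas, hypergroups, and the Jacobi polynomials. *Bull. Amer. Math. Soc.* **22** 91–96.

[6] Connett, W.C. and Schwartz, A.L. (1995). Continuous 2-variable polynomial hypergroups. *Contemp. Math.* **183** 89–109.

[7] Cuchiero, C., Keller-Ressel, M., Mayerhofer, E. and Teichmann, J. (2016). Affine processes on symmetric cones. *J. Theoret. Probab.* **29** 359–422.

[8] Faraut, J. and Korányi, A. (1994). *Analysis on Symmetric Cones*. Oxford Univ. Press.

[9] Filipović, D. and Larsson, M. (2016). Polynomial diffusions and applications in finance. *Finance Stoch.* **20** 931–972.

[10] Gasper, G. (1972). Banach algebras for Jacobi series and positivity of a kernel. *Ann. of Math.* **95** 261–280.

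[11] Griffiths, R.C. and Spanò, D. (2013). Orthogonal polynomial kernels and canonical correlations for Dirichlet measures. *Bernoulli* **19** 548–598.

[12] Kaup, W., Matsushima, Y. and Ochiai, T. (1970). On the automorphisms and equivalences of generalized Siegel domains. *Amer. J. Math.* **92** 475–498.

[13] Koornwinder, T.H. and Schwartz, A.L. (1997). Product formulas and associated hypergroups for orthogonal polynomials on the simplex and on a parabolic biangle. *Constr. Approx.* **13** 537–567.

[14] Lancaster, H.O. (1958). The structure of bivariate distributions. *Ann. Math. Statist.* **29** 719–736.

[15] Nakajima, K. (1975). Symmetric spaces associated with Siegel domains. *J. Math. Kyoto Univ.* **15** 303–349.

[16] Olver, F.W.J. et al., eds. (2010). *NIST Handbook of Mathematical Functions*. Cambridge Univ. Press.

[17] Satake, I. (1980). *Algebraic Structures of Symmetric Domains*, Chapter V. Princeton Univ. Press.
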